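\documentclass[notitlepage,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[breaklinks=true]{hyperref}
\usepackage[letterpaper]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bba}{\mathbb{A}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\begin{document}
\title{Faces and weights of highest weight modules: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 17B10; Secondary: 17B20, 52B20}
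\keywords{Highest weight module, weak face, 212-closed subset, Weyl polytope}

\begin{abstract}
Khare determined the weights, their convex hull, and their weak faces for
several families of highest weight modules over a complex semisimple Lie
algebra. We give short proofs of all five of his main theorems, using only
textbook facts. The statements about hulls and faces are proved for every
highest weight module at once. The main new step is a half-page
classification of the subsets of weights that are closed under two-term
exchanges. It uses no convexity and no regularity of the highest weight.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the set of weights $\wt V$ of a highest weight module
$V$ over a complex finite-dimensional semisimple Lie algebra. For four
families of such modules, Khare \cite{Kh1} proved that the convex hull of
$\wt V$ is a polyhedron, found its vertices and symmetries, and classified
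the weak faces of $\wt V$. He also gave three formulas for the weights of
every simple highest weight module. Dhillon--Khare \cite{DK1,DK2} and Teja
\cite{Te} later extended the results on hulls and faces to all $V$, and to
Kac--Moody algebras.

Our purpose is to prove Theorems A--E of \cite{Kh1} more simply. We do not
use any result of the papers just cited. If $V$ has highest weight $\lambda$
and is integrable along the set $J$ of simple roots, then its weights
visibly lie in the polyhedron
\[
\calp = \bigcap_{w \in W_J} w(\lambda - \R_+ \Delta).
\]
We work directly with $V$ and $\calp$. There are three arguments, each
independent of the other two.
\begin{itemize}
\item \textit{Exchange.} Let $Y \subset \wt V$ be closed under two-term
exchanges. If $Y - \alpha$ meets $\wt V$, then every weight in $Y + \alpha$
lies in $Y$. After one translation by the Weyl group, this observation
identifies $Y$ as a standard face.

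\item \textit{Separation.} One inequality shows that each point of $\calp$
is a convex combination of weights. Polyhedrality is then automatic.

\item \textit{Descent.} For the modules in the weight formulas, a textbook
induction shows that each lattice point of $\calp$ is a weight. All three
formulas are read off from this.
\end{itemize}
The statements are known, and our contribution is the proofs. The largest
saving is in the classification of faces.

\subsection{Organization of the paper}

Section \ref{S2} states the theorems, compares our proofs with earlier ones,
and credits the ideas that we borrow. Section \ref{Sint} treats
integrability, Section \ref{Sclosed} contains the exchange argument, and
Section \ref{Shull} proves the two theorems on hulls and faces. Sections
\ref{Sappl1} and \ref{Sappl2} contain the weight formulas and the extremal
modules with a given hull. The appendix, which is not needed for Theorems
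\ref{TA}--\ref{TE}, recovers a refinement due to Teja.

\section{Main results and earlier work}\label{S2}

\subsection{Notation and standard facts}

Let $\lie g = \lie n^- \oplus \lie h \oplus \lie n^+$ be complex semisimple,
with roots $\Phi$, simple roots $\Delta = \{\alpha_i : i \in I\}$, Weyl group
$W$, and invariant form $(\,,)$ on $\lie h^*$. For $\alpha \in \Phi^+$ fix an
$\lie{sl}_2$-triple $e_\alpha, h_\alpha, f_\alpha$, written $e_i, h_i, f_i$
when $\alpha = \alpha_i$. A subset $K \subset I$ determines $\Delta_K$,
$\Phi_K$, $W_K$, $\lie n_K^\pm$, and the Levi subalgebra $\lie l_K \supset
\lie h$. The simple $\lie l_K$-module of highest weight $\nu$ is $L_K(\nu)$.
We write $\Z_+, \R_+$ for the nonnegative integers and reals, $\conv$ for the
real convex hull, $\hgt$ for height, and $\mu \leq \nu$ for $\nu - \mu \in
\Z_+ \Delta$. We call $\mu$ \textit{$K$-dominant} if $\mu(h_k) \in \R_+$ for
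all $k \in K$.

Throughout, $\lambda \in \lie h^*$ is arbitrary, $V$ is a nonzero quotient of
the Verma module $M(\lambda)$, and $v$ spans $V_\lambda$. The simple quotient
is $L(\lambda)$. Put
\begin{align*}
X &:= \wt V, &
J_\lambda &:= \{ i \in I : \lambda(h_i) \in \Z_+ \},\\
\wt_K V &:= X \cap (\lambda - \Z_+ \Delta_K), &
J = J(V) &:= \{ i \in J_\lambda : f_i^{\lambda(h_i)+1} v = 0 \}.
\end{align*}
The group $W_J$ preserves $\lambda + \Z\Delta$ and the real affine space
$\lambda + \R \Delta$. It moves each point of the latter by an element of
$\R \Delta_J$, and it permutes $\Phi^+ \setminus \Phi_J^+$.

We use the following facts from \cite{H1,H2} and \cite[Chapter 3]{Kac}.
\begin{enumerate}
\item[(F1)] $[e_i, f_k] = 0$ for $i \neq k$, and $e_i f_i^n v = n
(\lambda(h_i) - n + 1) f_i^{n-1} v$ for $n \geq 1$.

\item[(F2)] Let $M$ be a weight module over $\lie l_K$, and $\alpha \in
\Phi_K^+$. If a power of $f_\alpha$ kills a generator of $M$, then $f_\alpha$
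is locally nilpotent on $M$. If $e_\alpha$ and $f_\alpha$ are both locally
nilpotent, then $\wt M$ is $s_\alpha$-stable, and $\mu - \alpha \in \wt M$
whenever $\mu \in \wt M$ and $\mu(h_\alpha) > 0$. On $V$, every $e_\alpha$ is
locally nilpotent.

\item[(F3)] $V$ is spanned by words in the $f_i$ applied to $v$. Hence each
$x \in X$ has a \textit{chain} $\lambda = x_0, x_1, \dots, x_N = x$ in $X$
whose steps $x_{k-1} - x_k$ are simple roots. The steps all lie in $\Delta_K$
exactly when $x \in \wt_K V$.

\item[(F4)] For $J' \subset J_\lambda$, the parabolic Verma module
$M(\lambda,J')$ is the quotient of $M(\lambda)$ by the relations
$f_j^{\lambda(h_j)+1} v = 0$, $j \in J'$ \cite[\S 9.4]{H2}.
\end{enumerate}
From convex geometry we need only the separation of a point from a polytope,
and Carath\'eodory's theorem that a point of $\conv S$ is a convex
combination of affinely independent points of $S$.

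\subsection{Main results: 1. The hull}

The first theorem says that $J(V)$ can be read off from the weights.

\begin{utheorem}\label{TA}
For $K \subset I$, the following are equivalent:
(a) $K \subset J(V)$;
(b) $\wt_K V$ is finite;
(c) $W_K$ preserves $\wt_K V$;
(d) $W_K$ preserves $\wt V$.
In particular, each of (b)--(d) determines $J(V)$. Moreover,
$J(M(\lambda,J')) = J'$ and $J(L(\lambda)) = J_\lambda$.
\end{utheorem}

The second describes the hull in terms of $\lambda$ and $J$ alone.

\begin{utheorem}\label{TB}
For every highest weight module $V$,
\[
\conv \wt V = \calp := \bigcap_{w \in W_J} w (\lambda - \R_+ \Delta).
\]
This polyhedron has vertex set $W_J \lambda$. Both $\wt V$ and $\calp$ have
stabilizer $W_J$ in $W$. If $\lambda(h_i) \neq 0$ for all $i \in I$, then the
unbounded edges at $\lambda$ are the rays $\lambda - \R_+ \alpha_i$ with $i
\notin J$.
\end{utheorem}

\subsection{Main results: 2. The faces}

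The following notions grew out of work of Chari and her coauthors
\cite{CDR,CG}. The name ``212-closed'' is taken from \cite{Te}.

\begin{defn}
Let $Y \subset X$, and let $\bba \neq 0$ be a subgroup of $(\R,+)$.
\begin{enumerate}
\item For $\varphi \in \lie h$, the \textit{maximizer subset} $X(\varphi)$
consists of those $x \in X$ with $x(\varphi) - x'(\varphi) \in \R_+$ for all
$x' \in X$.

\item $Y$ is a \textit{weak $\bba$-face} if the equations $\sum a_k x_k =
\sum b_l y_l$ and $\sum a_k = \sum b_l$, with $x_k \in X$, $y_l \in Y$ and
positive $a_k, b_l \in \bba$, force every $x_k$ to lie in $Y$.

\item $Y$ is \textit{212-closed} if $x_1 + x_2 = y_1 + y_2$, with $x_1, x_2
\in X$ and $y_1, y_2 \in Y$, forces $x_1, x_2 \in Y$.
\end{enumerate}
\end{defn}

\begin{utheorem}\label{TC}
For every highest weight module $V$, every $\bba$, and every nonempty $Y
\subset X$, the following are equivalent:
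\begin{enumerate}
\item $Y = X(\varphi)$ for some $\varphi \in \lie h$.
\item $Y$ is a weak $\bba$-face of $X$.
\item $Y = w(\wt_K V)$ for some $w \in W_J$ and $K \subset I$.
\item $Y$ is 212-closed and meets $\wt_J V$.
\end{enumerate}
\end{utheorem}

In \cite{Kh1}, Theorems \ref{TB} and \ref{TC} are proved in four cases: no
$\lambda(h_i)$ vanishes, $|J_\lambda \setminus J| \leq 1$, $V$ is a parabolic
Verma module, or $V$ is pure. Condition (4) is included there only in the
first case.

\subsection{Applications}

The next theorem covers all simple modules, since $J(L(\lambda)) =
J_\lambda$.

\begin{utheorem}\label{TD}
If $V$ is a parabolic Verma module, or if $|J_\lambda \setminus J| \leq 1$,
then
\[
\wt V = (\lambda - \Z \Delta) \cap \conv \wt V
= \wt L_J(\lambda) - \Z_+ (\Phi^+ \setminus \Phi^+_J)
= \bigsqcup_{\beta \in \Z_+ \Delta_{I \setminus J}} \wt L_J(\lambda - \beta).
\]
\end{utheorem}

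The last theorem appears in \cite{Kh1} under an extra hypothesis on
$(\lambda, J')$.

\begin{utheorem}\label{TE}
Let $J' \subset J_\lambda$. There are modules $M_{\max}, M_{\min}$ of highest
weight $\lambda$, unique up to isomorphism, for which the following
conditions on $V$ are equivalent:
\begin{enumerate}
\item $V$ and $M(\lambda,J')$ have the same convex hull of weights.
\item $\conv \wt V$ has stabilizer $W_{J'}$ in $W$.
\item $W_{J'}$ is the largest parabolic subgroup preserving $\conv \wt V$.
\item There are surjections $M_{\max} \twoheadrightarrow V \twoheadrightarrow
M_{\min}$.
\end{enumerate}
\end{utheorem}

\subsection{Earlier proofs, and what is borrowed from them}

\textit{Faces.} The proof of Theorem \ref{TC} in \cite{Kh1} rests on two
theorems of Khare--Ridenour \cite{KR}: one on the faces of parabolic Verma
modules, which extends work of Vinberg \cite{Vi}, and one on weak faces of
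polyhedra. Together with \cite{DK1}, these give the equivalence of (1)--(3)
for all $V$, and \cite{DK2} classifies the faces by induction on the rank.
These routes do not reach (4). For general $\lambda$, the only earlier
treatment of (4) that we know is Teja's \cite[Theorem A]{Te}. It covers
Kac--Moody algebras, and its proof takes eleven steps and several pages.

Here Proposition \ref{Pclosed} replaces all of these arguments. Propagation
along chains comes from \cite[Theorem 3.4]{Kh1}, where it requires $\lambda -
\Delta \subset X$. The sum of the elements of a face already appears in
\cite{CDR,KR}. The new point is that making such a sum dominant, combined
with \eqref{Eexch} below, removes the requirement on $\lambda$. The
rationality argument in the proof of Theorem \ref{TC} is from
\cite[\S 4]{KR}.

\textit{The hull.} Khare proves Theorem \ref{TB} family by family, using
\cite{KR} and, for pure modules, Fernando's theory \cite{Fe}. The simplest
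earlier proof that we know is that of Dhillon--Khare \cite{DK1}. They
decompose $\wt M(\lambda,J)$ into slices, using the description of the
weights of integrable modules in \cite[Chapter 11]{Kac}. From this they
deduce that the hull is spanned by rays, and they then pass to $V$. We obtain
their ray decomposition directly, in \eqref{Eray}, without parabolic Verma
modules or the weights of integrable modules. Descriptions of the hull by
half-spaces and by cones occur in \cite{Kh2,DK2} as consequences of the
theory; we start from one. Making a functional $J$-dominant is a standard
device, used for instance in \cite[Theorem 1]{KR}.

\textit{The remaining theorems.} In Theorem \ref{TD}, the slices and the
computation in Step 1 are Khare's, and Lemma \ref{Ldescent} is the classical
argument of \cite[\S 13.4]{H1}. For simple modules, an equivalent form of the
identity $X = \Lambda$ below is in \cite{DK1}. Proving this identity first
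avoids the Weyl polytope and the known formula for $\wt M(\lambda,J)$, which
both \cite{Kh1} and \cite{DK1} use. The proof of Theorem \ref{TA} is routine,
and the construction of $M_{\min}$ is that of \cite{Kh1}.

\section{Integrability}\label{Sint}

\begin{proof}[Proof of Theorem \ref{TA}]
If $n$ is least with $f_i^n v = 0$, then $n = \lambda(h_i) + 1$ by (F1), so
$i \in J$. Thus
\begin{equation}\label{Estring}
f_i^n v \neq 0 \qquad \text{for all } i \notin J,\ n \in \Z_+.
\end{equation}
If $i \in K \setminus J$, then $\wt_K V$ contains the infinite set $\lambda -
\Z_+ \alpha_i$, whose image under $s_i$ is not contained in $\lambda - \Z_+
\Delta$. So (b), (c) and (d) all fail.

If $K \subset J$, then (d) holds by (F2), and (c) follows because $W_K$
preserves $\lambda + \Z \Delta_K$. Applying the longest element $w_K \in W_K$
shows that $\wt_K V$ lies in $w_K \lambda + \Z_+ \Delta_K$ as well as in
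$\lambda - \Z_+ \Delta_K$. This gives (b).

In $L(\lambda)$, the vector $f_i^{\lambda(h_i)+1} v$ for $i \in J_\lambda$ is
killed by $\lie n^+$, and so is zero. Hence $J(L(\lambda)) = J_\lambda$.
Finally, by (F4), each weight of the kernel of $M(\lambda) \to M(\lambda,J')$
is $\leq \lambda - \alpha_j$ for some $j \in J'$. Therefore
\begin{equation}\label{Epar}
\lambda - \Z_+ \Delta_{I \setminus J'} \subset \wt M(\lambda,J'),
\end{equation}
and $J(M(\lambda,J')) = J'$.
\end{proof}

\section{Classifying 212-closed subsets}\label{Sclosed}

\begin{prop}\label{Pclosed}
If $Y \subset X$ is 212-closed and meets $\wt_J V$, then $Y = w(\wt_K V)$ for
some $w \in W_J$ and $K \subset I$.
\end{prop}

\begin{proof}
The identity $(y - \alpha) + (y' + \alpha) = y + y'$ shows, for any root
$\alpha$ of either sign, that
\begin{equation}\label{Eexch}
\text{if } Y - \alpha \text{ meets } X, \text{ then } X \cap (Y + \alpha)
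\subset Y.
\end{equation}
Choose a finite set $F \subset Y$ with the same real affine span as $Y$. The
hypotheses are $W_J$-invariant, so we may translate $(Y,F)$ by $W_J$ until
$\sum_{y \in F} \hgt(\lambda - y)$ is least. Comparing with the translate by
$s_j$ gives $\sum_{y \in F} y(h_j) \geq 0$ for all $j \in J$. We claim that
now
\begin{equation}\label{Eup}
X \cap (Y + \alpha_i) \subset Y \qquad \text{for all } i \in I.
\end{equation}

First let $i \in J$. By \eqref{Eexch} we may assume that $Y - \alpha_i$
misses $X$. Then $y(h_i) \leq 0$ for all $y \in Y$, by (F2). As the sum over
$F$ is nonnegative, $h_i$ vanishes on $F$, and hence on $Y$. So $Y + \alpha_i
= s_i(Y - \alpha_i)$ also misses $X$, and \eqref{Eup} holds for $i$.

Climbing a chain from a point of $Y \cap \wt_J V$ now shows that $\lambda \in
Y$. For $i \notin J$ we have $\lambda - \alpha_i \in X$ by \eqref{Estring},
so \eqref{Eexch} gives \eqref{Eup} for these $i$ too.

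Let $K := \{ i \in I : Y + \alpha_i \text{ meets } X \}$. By \eqref{Eup}, a
chain of any $y \in Y$ lies in $Y$, so its steps lie in $\Delta_K$. Thus $Y
\subset \wt_K V$. Conversely, \eqref{Eexch} with $\alpha = -\alpha_i$ gives
$X \cap (Y - \alpha_i) \subset Y$ for $i \in K$. Descending chains from
$\lambda$, we get $\wt_K V \subset Y$.
\end{proof}

\begin{remark}
This proof never uses that $W_J$ is finite, and it applies unchanged to
Kac--Moody algebras.
\end{remark}

\section{The hull and its faces}\label{Shull}

Let $R := \{\lambda\} \cup \bigcup_{i \notin J} (\lambda - \Z_+ \alpha_i)$,
so that $\conv R = \lambda - \R_+ \Delta_{I \setminus J}$. By
\eqref{Estring} and the $W_J$-stability of $X$, we have $W_J R \subset X
\subset \calp$.

\begin{proof}[Proof of Theorem \ref{TB}]
\textbf{Step 1.} We show that
\begin{equation}\label{Eray}
\conv (W_J R) = \conv X = \calp.
\end{equation}
As $\calp$ is convex, it suffices to prove $\calp \subset \conv(W_J R)$. Let
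$\mu \in \calp$, and write $\mu \in \nu - \R_+ \Delta_J$ with $\nu \in \conv
R$. Since $W_J$ preserves $\calp$ and changes only the
$\Delta_J$-coordinates, we have $W_J \mu \subset \nu - \R_+ \Delta_J$. Given
$\xi \in \R \Delta$, choose $w \in W_J$ with $w\xi$ being $J$-dominant.
Writing $\langle\,,\rangle$ for the real part of $(\,,)$, we get
\[
\langle \xi, \mu \rangle = \langle w\xi, w\mu \rangle \leq \langle w\xi, \nu
\rangle = \langle \xi, w^{-1} \nu \rangle.
\]
So no hyperplane of $\lambda + \R\Delta$ strictly separates $\mu$ from the
finite set $W_J \nu$. Hence $\mu \in \conv(W_J \nu) \subset \conv(W_J R)$.
\medskip

\noindent \textbf{Step 2.} By \eqref{Eray}, every vertex lies in $W_J R$. A
point $\lambda - \beta \in R$ with $\beta \neq 0$ is the midpoint of
$\lambda$ and $\lambda - 2\beta \in R$, while $\lambda$ is the apex of the
cone $\lambda - \R_+ \Delta \supset \calp$. So the vertex set is $W_J
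\lambda$.

If no $\lambda(h_i)$ vanishes, then $\lambda - \Delta \subset X$ by (F1), so
$\calp$ agrees with that cone near $\lambda$. The edges at $\lambda$ are then
the sets $\calp \cap (\lambda - \R_+ \alpha_i)$, $i \in I$. For $i \notin J$
this is the whole ray. For $i \in J$ it is bounded, as $\calp \subset
s_i(\lambda - \R_+ \Delta)$.
\medskip

\noindent \textbf{Step 3.} The group $W_J$ preserves $X$, and any $w \in W$
preserving $X$ preserves $\calp$. Suppose $w$ preserves $\calp$; we must show
that $w \in W_J$. We may assume $w$ is shortest in $w W_J$, so that $w
\alpha_j > 0$ for $j \in J$. For $i \notin J$, the ray $w\lambda - \R_+ w
\alpha_i$ lies in $\calp \subset \lambda - \R_+ \Delta$, so $w \alpha_i > 0$
as well. Hence $w = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
Proposition \ref{Pclosed} is $(4) \Rightarrow (3)$.

$(3) \Rightarrow (1)$. Define $\varphi \in \lie h$ by $\alpha_i(\varphi) = 0$
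for $i \in K$ and $\alpha_i(\varphi) = 1$ otherwise. Then $w(\wt_K V) =
X(w\varphi)$.

$(1) \Rightarrow (2)$. Let $c$ be the value of $\varphi$ on $Y$. The two
equations in the definition of a weak face give $\sum a_k (c - x_k(\varphi))
= 0$. Every term is nonnegative, so $x_k(\varphi) = c$ and $x_k \in Y$ for
all $k$.

$(2) \Rightarrow (4)$. Positive rational coefficients can be scaled
simultaneously into $\bba$, so $Y$ is a weak $\mathbb{Q}$-face. In particular
it is 212-closed. By \eqref{Eray} and Carath\'eodory's theorem, a point $y
\in Y$ is a convex combination $\sum t_k x_k$ of affinely independent points
$x_k \in W_J R$, with all $t_k > 0$. These points and $y$ lie in $\lambda +
\Z\Delta$. Thus the $t_k$ are the unique solution of a rational linear
system, and so are rational. Hence $x_1 \in Y$. Write $x_1 = w(\lambda -
\beta)$ with $w \in W_J$ and $\lambda - \beta \in R$. Then $x_1 + x_1 = w
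\lambda + w(\lambda - 2 \beta)$, so $w\lambda \in Y \cap \wt_J V$.
\end{proof}

\section{Application 1: The three weight formulas}\label{Sappl1}

\begin{lemma}\label{Ldescent}
Let $M$ be a weight module over $\lie l_J$ on which $e_j, f_j$ are locally
nilpotent for $j \in J$. If $\nu \in \wt M$ and $W_J \mu \subset \nu - \Z_+
\Delta_J$, then $\mu \in \wt M$.
\end{lemma}

\begin{proof}
By (F2) we may assume that $\mu$ is $J$-dominant. Take $\gamma \in \Z_+
\Delta_J$ of least height with $\mu + \gamma \in \wt M$. If $\gamma \neq 0$,
then $(\gamma,\gamma) > 0$, so $\gamma(h_j) > 0$ for some $\alpha_j$
occurring in $\gamma$. Then $(\mu + \gamma)(h_j) > 0$, and $\mu + \gamma -
\alpha_j \in \wt M$ by (F2). This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TD}]
\textbf{Step 1.} We show that $\lambda - \beta \in X$ for all $\beta \in \Z_+
\Delta_{I \setminus J}$. For parabolic Verma modules this is \eqref{Epar}, so
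assume $|J_\lambda \setminus J| \leq 1$. Let $i \notin J_\lambda$, and let
$u$ be a word in the $f_k$, $k \neq i$, with $uv \neq 0$. By (F1), $e_i^n u
f_i^n v = u e_i^n f_i^n v$ is a nonzero multiple of $uv$, so $u f_i^n v \neq
0$. Start with $u = 1$ if $J_\lambda = J$, and with any power of $f_{i_0}$ if
$J_\lambda \setminus J = \{i_0\}$, as \eqref{Estring} allows. Appending a
power of each $f_i$, $i \notin J_\lambda$, in turn produces every weight
$\lambda - \beta$.
\medskip

\noindent \textbf{Step 2.} Let $\Lambda := \calp \cap (\lambda - \Z \Delta)$.
This is the largest $W_J$-stable subset of $\lambda - \Z_+ \Delta$. It is the
disjoint union of the $W_J$-stable sets
\[
\Lambda_\beta := \Lambda \cap (\lambda - \beta - \Z_+ \Delta_J), \qquad \beta
\in \Z_+ \Delta_{I \setminus J}.
\]
As $(\lambda - \beta)(h_j) \in \Z_+$ for $j \in J$, the module $L_J(\lambda -
\beta)$ is finite-dimensional. Lemma \ref{Ldescent} with $\nu = \lambda -
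\beta$ shows that $\Lambda_\beta$ lies in both $X$ and $\wt L_J(\lambda -
\beta)$. These two sets are $W_J$-stable, so they lie in $\Lambda$. Hence
\[
X = \Lambda \qquad \text{and} \qquad \wt L_J(\lambda - \beta) =
\Lambda_\beta,
\]
which is the third formula. The first follows from $X \subset \conv X \subset
\calp$. For the second, the PBW theorem gives $X \subset \wt_J V - \Z_+
(\Phi^+ \setminus \Phi_J^+)$. The right side is a $W_J$-stable subset of
$\lambda - \Z_+\Delta$, so it lies in $\Lambda = X$. Finally, $\wt_J V =
\Lambda_0 = \wt L_J(\lambda)$.
\end{proof}

\begin{remark}
For $V = L(\lambda)$, even Step 1 can be omitted. Given $\mu \in \Lambda$,
take $\gamma \in \Z_+ \Delta$ of least height with $\mu + \gamma \in X$. If
$\alpha_i$ occurs in $\gamma$, then $f_i$ kills $V_{\mu + \gamma}$. Every
nonzero vector generates $V$, so $i \in J$ by (F2) and \eqref{Estring}. Thus
$\gamma \in \Z_+ \Delta_J$. When $\mu$ is $J$-dominant, the proof of Lemma
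\ref{Ldescent} now gives $\gamma = 0$. So $\wt L(\lambda) = \Lambda$.
\end{remark}

\section{Application 2: Extremal modules with a given hull}\label{Sappl2}

\begin{proof}[Proof of Theorem \ref{TE}]
By Theorems \ref{TA} and \ref{TB}, each of (1)--(3) is equivalent to $J(V) =
J'$. Put $M_{\max} := M(\lambda,J')$. By (F4), $J(V) \supset J'$ if and only
if $M_{\max} \twoheadrightarrow V$.

Let $R' := \{\lambda\} \cup \bigcup_{i \notin J'} (\lambda - \Z_+ \alpha_i)$.
The sum $N$ of all submodules of $M(\lambda)$ with no weight in $R'$ again
has no weight in $R'$. Put $M_{\min} := M(\lambda)/N$. The weight spaces of
$M(\lambda)$ along $R'$ are lines. So by \eqref{Estring}, $J(V) \subset J'$
if and only if the kernel of $M(\lambda) \to V$ has no weight in $R'$, that
is, if and only if $V \twoheadrightarrow M_{\min}$.

Thus (4) is also equivalent to $J(V) = J'$. Since $M(\lambda,J')$ satisfies
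(1), any pair of modules as in the theorem consists of the largest and the
smallest module satisfying (1). This gives uniqueness.
\end{proof}

\appendix
\section{Every nonempty 212-closed subset meets the top}

Teja \cite[Theorem A]{Te} showed that the requirement $Y \cap \wt_J V \neq
\emptyset$ in Theorem \ref{TC}(4) is redundant. For semisimple $\lie g$ this
also has a short proof.

\begin{prop}
Every nonempty 212-closed subset $Y \subset X$ meets $\wt_J V$.
\end{prop}

\begin{proof}
Take $y \in Y$ with $\hgt(\lambda - y)$ least. Let $S := \{ \alpha \in \Phi^+
: y + \alpha \in X \}$, and let $K$ be the smallest subset of $I$ with $S
\subset \Phi_K$. By the PBW theorem, $V$ is the sum of $U(\lie n_K^-) v$ and
the spaces $f_\alpha V$ for $\alpha \in \Phi^+ \setminus \Phi_K$. The latter
have no vectors of weight $y$, so $y \in \wt_K V$. It remains to show that $K
\subset J$.

For $\alpha \in S$ we have $y - \alpha \notin X$, since otherwise $y +
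\alpha$ would lie in $Y$. Fix $0 \neq u \in V_y$. Then $f_\alpha u = 0$ for
all $\alpha \in S$, so these $f_\alpha$ are locally nilpotent on $N := U(\lie
g) u$. Choose a maximal weight $\nu \geq y$ of $N$. A nonzero vector of
$N_\nu$ generates a highest weight module $V' \subset N$. By (F2) and Theorem
\ref{TB}, we have $s_\alpha \in W_{J(V')}$, and hence $\alpha \in
\Phi_{J(V')}$, for all $\alpha \in S$. So $K \subset J(V')$, and $\nu$ is
$K$-dominant.

Since $y \leq \nu \leq \lambda$, the difference $\gamma := \lambda - \nu$
lies in $\Z_+ \Delta_K$. Let $\rho$ be half the sum of the positive roots.
The Casimir element acts by the same scalar on $V$ and $V'$, so
\[
0 = (\lambda + \rho, \lambda + \rho) - (\nu + \rho, \nu + \rho) = 2 (\nu +
\rho, \gamma) + (\gamma, \gamma).
\]
Both terms on the right are nonnegative, so $\gamma = 0$. Hence $V' = V$ and
$K \subset J$.
\end{proof}

\end{document}
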